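\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diam}{diam}

\title{No-shadowing for dominated sets with a singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C10, 37C50, 37D30}
\keywords{Shadowing property, dominated splitting, singular hyperbolicity, homoclinic orbit}

\begin{document}

\begin{abstract}
We prove that a nontrivial chain transitive set with a hyperbolic singularity $\sigma$ cannot have the shadowing property if it carries a dominated splitting $E\oplus F$ with $|\dim E-\Ind(\sigma)|\le1$. No contraction or expansion is assumed, the other singularities are arbitrary, and the shadowing orbits may lie anywhere in the manifold. The bound $1$ is optimal. We prove an analogue for the linear Poincar\'e flow and deduce a converse: arbitrarily small $C^1$ perturbations can place $\sigma$ in a nontrivial chain transitive set with intrinsic shadowing if and only if they can give $\sigma$ a degenerate homoclinic orbit.
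\end{abstract}

\maketitle

\section{Introduction}

Komuro \cite{Ko} discovered that shadowing fails for the geometric Lorenz attractor. X.~Wen and L.~Wen \cite{WW} showed that this is a general phenomenon: a nontrivial chain transitive set that is singular hyperbolic, or multisingular hyperbolic, and contains a singularity never has the intrinsic shadowing property. Arbieto, L\'opez, Rego and S\'anchez \cite{ALRS} reached the same conclusion without any splitting when the singularity is hyperbolic with stable or unstable dimension one. On the other hand, Murakami \cite{Mu} found a flow on $S^4$ whose chain recurrent set has the shadowing property and contains a non-isolated hyperbolic singularity. See \cite{ALS,JOR} for related results. So the singularity alone does not prevent shadowing. In this article we show that it does so as soon as there is domination next to its index.

Let $M$ be a closed Riemannian manifold of dimension $d$ and $X$ a $C^1$ vector field on $M$, with flow $\varphi_t$ and tangent flow $\Phi_t$. The \emph{index} $\Ind(\sigma)$ of a hyperbolic singularity is its stable dimension. An invariant splitting $E\oplus F$ of constant dimensions over an invariant set is \emph{dominated}, of \emph{index} $\dim E$, if there are $C,\lambda>0$ with
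\[
\|\Phi_t|_{E(x)}\|\cdot\|\Phi_{-t}|_{F(\varphi_t(x))}\|\le Ce^{-\lambda t}
\]
for all $x$ in the set and all $t\ge0$. We allow one of the bundles to be zero, and we use the same definition for other linear flows.

A \emph{$\delta$-pseudo orbit} is a finite or infinite sequence $(x_j,t_j)$ with $t_j\ge1$ and $d(\varphi_{t_j}(x_j),x_{j+1})<\delta$. We view it as the path $\xi(t)$ that runs through the arcs $\varphi_{[0,t_j]}(x_j)$ in order. It is \emph{$\eps$-shadowed} by the orbit of $x$ if $d(\xi(t),\varphi_{h(t)}(x))<\eps$ for all $t$, for some increasing homeomorphism $h$ of $\R$. A compact invariant set $\Lambda$ has the \emph{shadowing property} if for each $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo orbit in $\Lambda$ is $\eps$-shadowed by an orbit in $M$. The property is \emph{intrinsic} if this orbit can be taken in $\Lambda$. These are the definitions of \cite{WW}, also known as oriented shadowing. The set $\Lambda$ is \emph{chain transitive} if any two of its points are joined by $\delta$-pseudo orbits in $\Lambda$ for all $\delta>0$, and \emph{nontrivial} if it is not a single orbit. A \emph{chain class} is a maximal chain transitive set.

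\begin{ThmA}
Let $\Lambda$ be a nontrivial chain transitive set containing a hyperbolic singularity $\sigma$. If there is a dominated splitting $T_\Lambda M=E\oplus F$ with $|\dim E-\Ind(\sigma)|\le1$, then $\Lambda$ does not have the shadowing property.
\end{ThmA}

A singular hyperbolic splitting satisfies this condition \cite[Lemma 2.3]{WW}. Thus Theorem A removes from \cite[Theorem A]{WW} the uniform contraction, the area expansion, the hyperbolicity of the other singularities, and the word ``intrinsic''. The case of a zero bundle is the index one obstruction of \cite{ALRS}.

The proof in \cite{WW} finds a homoclinic loop inside $\Lambda$ and shows that two turns around it cannot be shadowed. We keep the idea of comparing one turn with several. However, without intrinsic shadowing $\Lambda$ need not contain a loop. We have to compare two long orbits that change with $\eps$ and pass near the singularities an uncontrolled number of times.

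For singular flows, domination is often present only for the \emph{linear Poincar\'e flow} $\psi_t$. This is the flow induced by $\Phi_t$ on the spaces $N_x=T_xM/\R X(x)\cong X(x)^\perp$ at regular points. A \emph{homoclinic orbit} of $\sigma$ is a regular orbit in $W^s(\sigma)\cap W^u(\sigma)$.

\begin{ThmB}
Let $\Lambda$ be a nontrivial chain transitive set containing a hyperbolic singularity $\sigma$, and let $i\in\{\Ind(\sigma)-1,\Ind(\sigma)\}$.
\begin{enumerate}
\item Suppose $\psi_t$ has a dominated splitting of index $i$ over $\Lambda\setminus\Sing(X)$. Then $\Lambda$ does not have the intrinsic shadowing property. If $\Lambda$ is a chain class, it does not have the shadowing property.
\item Suppose all singularities in $\Lambda$ are hyperbolic, and $\psi_t$ has a dominated splitting of index $i$ over the union of the homoclinic orbits of $\sigma$ contained in some neighborhood of $\Lambda$. Then $\Lambda$ does not have the shadowing property.
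\end{enumerate}
\end{ThmB}

This applies to the multisingular hyperbolic sets of Bonatti and da Luz \cite{BL}, and removes ``intrinsic'' from \cite[Theorem C]{WW} as well. (The related question of expansivity for such sets is studied in \cite{PYYZ}.)

\begin{Corollary}\label{c:multi}
A nontrivial multisingular hyperbolic chain transitive set with the shadowing property contains no singularity.
\end{Corollary}

Theorem B also locates, in the $C^1$ topology, the vector fields for which shadowing at a singularity is possible. Call a homoclinic orbit \emph{degenerate} if $\dim(T_xW^s(\sigma)\cap T_xW^u(\sigma))\ge2$ along it. Write $\sigma_Y$ for the continuation of $\sigma$ for a vector field $Y$ near $X$.

\begin{ThmC}
For a hyperbolic singularity $\sigma$ of $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is a $C^1$ limit of vector fields $Y$ for which $\sigma_Y$ lies in a nontrivial chain transitive set with the intrinsic shadowing property.
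\item $X$ is a $C^1$ limit of vector fields $Y$ for which $\sigma_Y$ lies in a nontrivial chain transitive set with the shadowing property and only hyperbolic singularities.
\item $X$ is a $C^1$ limit of vector fields $Y$ for which $\sigma_Y$ has a degenerate homoclinic orbit.
\end{enumerate}
\end{ThmC}

The construction behind Theorem C shows that no other index is an obstruction.

\begin{Corollary}\label{c:sharp}
Let $2\le s\le d-2$. Some $C^\infty$ vector field on $M$ has a nontrivial chain transitive set with the intrinsic shadowing property and a hyperbolic singularity of index $s$, over which $\Phi_t$ has dominated splittings of all indices except $s-1,s,s+1$, and $\psi_t$ has dominated splittings of all indices except $s-1,s$.
\end{Corollary}

We do not know whether the hyperbolicity of the other singularities can be dropped from the second items of Theorems B and C. Sections 2, 3 and 4 are devoted to Theorems A, B and C in turn.

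\section{The Proof of Theorem A}

In this section and the next, $\Lambda$ is a nontrivial chain transitive set and $\sigma\in\Lambda$ is a hyperbolic singularity of index $s$. Homoclinic orbits are those of $\sigma$. Shadowing and chain transitivity are unchanged when $X$ is replaced by $-X$. We pass to subsequences without mention. We use the standard fact that $\omega$-limit sets are chain transitive, as are Hausdorff limits of periodic pseudo orbits whose jumps tend to zero and whose times between jumps are bounded below.

A \emph{$\delta$-loop} is a bi-infinite $\delta$-pseudo orbit in $\Lambda$ that rests at $\sigma$ outside a bounded time interval. A set $H$ of homoclinic orbits \emph{shadows} $\Lambda$ if for each $\eps>0$ there is $\delta>0$ such that every $\delta$-loop is $\eps$-shadowed by $\sigma$ or by an orbit in $H$. If $\Lambda$ has the shadowing property, then the homoclinic orbits contained in any given neighborhood of $\Lambda$ shadow $\Lambda$, because $\sigma$ is hyperbolic. The first lemma repeats loops, as in \cite{WW,ALRS}.

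\begin{Lemma}\label{l:pairs}
If $H$ shadows $\Lambda$, there are orbits $x_n(t),y_n(t)$ in $H$, all distinct, numbers $\eps_n\to0$ and $a_n$, and increasing homeomorphisms $g_n$ of $\R$, such that
\begin{itemize}
\item[(i)] $x_n(\R)$, $y_n(\R)$ and $y_n((-\infty,a_n])$ tend to $\Lambda$ in the Hausdorff distance;
\item[(ii)] $d(y_n(t),x_n(g_n(t)))\le\eps_n$ for $t\ge a_n$;
\item[(iii)] $d(x_n(t),\sigma)\le\eps_n$ for $t\le g_n(a_n)$.
\end{itemize}
In particular $2\le s\le d-2$.
\end{Lemma}

\begin{proof}
For large $n$, let $\delta_n$ correspond to $\eps=1/n$. Take a finite $\delta_n$-pseudo orbit $C_n$ in $\Lambda$ from $\sigma$ to $\sigma$ that is $1/n$-dense in $\Lambda$. Let $x_n$ shadow the loop made of $C_n$, and let $y_n$ shadow a loop made of two or more consecutive copies of $C_n$. Matching $x_n$ with the last copy gives (i)--(iii), with $\eps_n=2/n$.

A homoclinic orbit has finite length, and each copy of $C_n$ contributes a definite length to a shadowing orbit. Replacing $C_n$ by a repetition of itself and using enough copies for $y_n$, we make the lengths of $x_n,y_n,x_{n+1},y_{n+1},\dots$ strictly increasing. So these orbits are distinct. Finally, a stable or unstable manifold of dimension at most one contains at most two regular orbits.
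\end{proof}

In the rest of the section we assume that $\Lambda$ satisfies the hypotheses of Theorem A and has the shadowing property. The splitting $E\oplus F$ extends to a continuous dominated splitting on the maximal invariant set $\Lambda_U$ of a small compact neighborhood $U$ of $\Lambda$. Put
\[
K=\{x\in\Lambda_U: X(x)\in F(x)\},\qquad S=K\cap\Sing(X).
\]
Both sets are compact and invariant.

\begin{Lemma}\label{l:reduce}
After replacing $X$ by $-X$ if necessary and shrinking $U$, we have $\dim E=s-1$, the set $K$ contains $\Lambda$ and all homoclinic orbits in $U$, and $E$ is uniformly contracted over $S$.
\end{Lemma}

\begin{proof}
Suppose $\dim E\le s$. Along a homoclinic orbit in $U$, the direction of $X$ approaches $E^u(\sigma)\subset F(\sigma)$ in the past, while the direction of any vector outside $F$ approaches $E$. Hence $X\in F$ on this orbit. Likewise $X\in E$ on it if $\dim E\ge s$. Such orbits exist, so $\dim E\ne s$, and by reversing time we may assume $\dim E=s-1$. Then $K$ contains the homoclinic orbits in $U$, and $\Lambda\subset K$ by Lemma \ref{l:pairs}(i).

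The space $E(\sigma)$ is contracted. Suppose $E(\sigma')$ is not contracted at another singularity $\sigma'\in\Lambda$. Then $F(\sigma')$ is expanded. So $|X|$ decays exponentially along backward orbits in $K$ as long as they stay near $\sigma'$. The backward orbit of a point $x\in K$ very close to $\sigma'$ therefore has length $O(|X(x)|)$ and stays near $\sigma'$ forever. This is impossible for points of $x_n$. Thus $E$ is contracted at all singularities of $\Lambda$. By compactness and continuity, it is uniformly contracted over $S$ when $U$ is small.
\end{proof}

For nearby $x,y\in K$, write $\exp_x^{-1}y=v^E+v^F$. Call $(x,y)$ an \emph{$E$-pair} if $|v^F|\le|v^E|$. Put $D(t)=d(\varphi_t(x),\varphi_t(y))$. Given $r_0>0$, say that $x,y$ are \emph{$E$-close} on an interval $I$ if, for all $t\in I$, we have $D(t)\le r_0$ and $(\varphi_t(x),\varphi_t(y))$ is an $E$-pair.

\begin{Lemma}\label{l:cone}
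There are positive constants $T,C,\lambda,b_0$ and $\rho_0<r_0$ such that the following hold for $x,y\in K$ and $\tau\ge0$.
\begin{itemize}
\item[(a)] If $x,y$ are $E$-close on $[0,T]$ and $D\le r_0$ on $[-\tau,0]$, then they are $E$-close on $[-\tau,T]$.
\item[(b)] If $x,y$ are $E$-close on $[0,\tau]$, then $|X(x)|D(\tau)\le Ce^{-\lambda\tau}|X(\varphi_\tau(x))|D(0)$. If moreover $\varphi_{[0,\tau]}(x)$ stays within $r_0$ of $S$, then $D(\tau)\le Ce^{-\lambda\tau}D(0)$.
\item[(c)] $(x,y)$ is not an $E$-pair if $x\in S$ and $0<d(x,y)\le r_0$, nor if $x$ is regular and $y=\varphi_t(x)$ with $0<|t|\le b_0$.
\item[(d)] If $x,y$ are $E$-close on $[0,T]$ and $\varphi_{(-\infty,0]}(x)$ stays within $\rho_0$ of $S$, then $x=y$.
\end{itemize}
\end{Lemma}

\begin{proof}
Fix $T$ so large that the domination ratio at time $T$ is very small on $K$, and $\|\Phi_T|_E\|$ is very small on $S$. With $v=\exp_x^{-1}y$ we have, uniformly for $|t|\le T$,
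\[
\exp_{\varphi_t(x)}^{-1}\varphi_t(y)=\Phi_tv+o(|v|).
\]
So for small $r_0$, the map $\varphi_{-T}$ sends $E$-pairs at distance at most $r_0$ to $E$-pairs. This gives (a). For points that are $E$-close on $[0,T]$ we get $D(T)\le C_0\|\Phi_T|_{E(x)}\|D(0)$, where $C_0$ depends only on the angle between $E$ and $F$. Since $X\in F$ on $K$, iteration gives both estimates in (b).

Let $(x,y)$ be an $E$-pair with $x\in S$. In the exponential chart at $x$ we have $X(y)=DX(x)v+o(|v|)$. As $DX(x)|_{E(x)}$ is uniformly invertible, the $E(x)$-component of $X(y)$ is at least a constant times $|v|$. But $X(y)\in F(y)$ and $|X(y)|=O(|v|)$, so this component is $o(|v|)$. Hence $v=0$ if $r_0$ is small. If $x$ is regular, then $\exp_x^{-1}\varphi_t(x)=tX(x)+O(t^2|X(x)|)$, whose direction is close to $F$ for small $t$. This proves (c).

By (c) and compactness, there is $\rho_0<r_0$ such that no $E$-pair has $d(x,S)\le\rho_0$ and $d(x,y)=r_0$. In the situation of (d), item (a) now shows that $D$ never reaches $r_0$ in the past, and that $x,y$ are $E$-close on $(-\infty,0]$. By (b), $D(0)\le Ce^{-\lambda\tau}r_0$ for every $\tau$.
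\end{proof}

Let $W^s_{loc}(\sigma)$ be the set of points whose forward orbits stay in a fixed small ball about $\sigma$. Fix a compact set $\Delta\subset W^s_{loc}(\sigma)\setminus\{\sigma\}$ that meets every homoclinic orbit and whose forward orbit stays in the ball of half that radius.

\begin{Lemma}\label{l:end}
Let $p_n,p_n'\in K\cap W^s_{loc}(\sigma)$ tend to $p\in\Delta$. There are $\tau_n\to0$ such that, for every $L>0$, the points $p_n$ and $\varphi_{\tau_n}(p_n')$ are $E$-close on $[-L,T]$ for large $n$.
\end{Lemma}

\begin{proof}
Vectors of $E(p)$ tend to zero under $\Phi_t$, so $E(p)\subset T_pW^s(\sigma)$. By dimension, $T_pW^s(\sigma)=E(p)\oplus\R X(p)$. In a chart at $p$, take a hyperplane that contains $E(p)$ and is transverse to $X(p)$. Choose $\tau_n\to0$ so that $\varphi_{\tau_n}(p_n')-p_n$ lies in it. The limit directions of these differences also lie in $T_pW^s(\sigma)$, hence in $E(p)$. The invariance of $E$ gives the conclusion.
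\end{proof}

Near a degenerate singularity an orbit may make many tiny turns, and a reparametrization may skip some of them. The next proposition will keep this slip from growing to a definite size.

\begin{Proposition}\label{p:small}
There is $\rho_1>0$ such that every chain transitive set $Z\subset\Lambda$ with $\diam Z\le\rho_1$ is a single singularity.
\end{Proposition}

\begin{proof}
By compactness, choose $\rho_1$ so that every orbit arc in $K$ of duration $1$ and diameter at most $2\rho_1$ lies within $\rho_0$ of $S$. Suppose $0<\diam Z\le\rho_1$. Take $\eps<\diam Z/4$, and let $\delta<\eps$ be given by the shadowing of loops by homoclinic orbits in $U$. Fix $z\in Z$. Take $\delta$-pseudo orbits $C'$ from $\sigma$ to $z$ and $C''$ from $z$ to $\sigma$ in $\Lambda$. Take also a $\delta$-pseudo orbit $C_Z$ from $z$ to $z$ in $Z$, passing through two points at distance $\diam Z$.

Let the homoclinic orbit $z_k\subset K$ $\eps$-shadow the loop $\xi_k=C'C_Z^kC''$. Parametrize $\xi_k$ so that $C''$ starts at time $0$, and write $d(z_k(t),\xi_k(h_k(t)))<\eps$. The lengths of the $z_k$ tend to infinity. So we may assume that they are distinct orbits, with $z_k(0)\in\Delta$ and $z_k(0)\to p$.

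For fixed $t$, the length of $z_k([t,\infty))$ is bounded in $k$, so this arc follows only boundedly many copies of $C_Z$. Thus $h_k(t)$ is bounded below. By Helly's theorem we may assume that $h_k$ converges pointwise to a nondecreasing function $h:\R\to(-\infty,+\infty]$. Let $h_*=\lim_{t\to-\infty}h(t)$.

If $h_*<0$, the backward orbit of $p$ eventually stays within $\eps$ of $Z$. If $h_*\ge0$, it eventually stays within $\eps+2\delta$ of the point $\xi_k(h_*)$, which does not depend on $k$ (read $\sigma$ if $h_*=+\infty$). In both cases $\varphi_{(-\infty,-L]}(p)$ has diameter at most $2\rho_1$ for some $L>0$, and so it lies within $\rho_0$ of $S$. By Lemmas \ref{l:end} and \ref{l:cone}(d), $z_k$ is the orbit of $p$ for all large $k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take orbits $x_n,y_n\subset K$ from Lemma \ref{l:pairs}. Parametrize them so that $x_n(0)\in\Delta$ converges and $g_n(0)=0$. Then $a_n<0$ and $y_n(0)\in W^s_{loc}(\sigma)$ for large $n$. By Lemma \ref{l:end}, after shifting the time of $y_n$ by $o(1)$ and enlarging $\eps_n$, the points $x_n(0),y_n(0)$ are $E$-close on $[0,T]$.

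Put $C_1=C/(1-e^{-\lambda b_0})$. Choose $r>0$ with $(2C_1+4)r<\min\{\rho_0,\rho_1\}$, and so small that every orbit arc in $K$ of duration at least $b_0$ and diameter at most $r$ lies within $r_0/2$ of $S$. There is $\rho\in(0,r)$ such that, for large $n$, no arc of $x_n$ of diameter exactly $r$ has its endpoints within $2\rho$ of each other. Otherwise a limit of such arcs would be a chain transitive subset of $\Lambda$ of diameter $r$, contrary to Proposition \ref{p:small}.

Let $t_n\in[a_n,0]$ be least such that $d(x_n(t),y_n(t))\le\rho$ on $[t_n,0]$. By Lemma \ref{l:cone}(a), $x_n(0),y_n(0)$ are $E$-close on $[t_n,T]$. For $t\in[t_n,0]$, let $J_n(t)$ be the arc of $x_n$ between the times $t$ and $g_n(t)$. Its endpoints are within $\rho+\eps_n\le2\rho$ of each other. Its diameter is continuous in $t$ and vanishes at $t=0$. Hence $\diam J_n(t_n)<r$.

If $t_n=a_n$, then $x_n((-\infty,a_n])$ lies within $r+\eps_n\le\rho_0$ of $\sigma$, and Lemma \ref{l:cone}(d) gives $x_n=y_n$, which is false. So $d(x_n(t_n),y_n(t_n))=\rho$, and consequently $t_n\to-\infty$. Let $x_n(t_n)\to z$ and $y_n(t_n)\to z'$. The points $z,z'\in\Lambda$ are $E$-close on $[0,\infty)$, with $D(0)=\rho$ and $D\le\rho$. By Lemma \ref{l:cone}(c), $z$ is regular. By (b),
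\begin{equation}\label{e:asym}
D(t)\le C'e^{-\lambda t}|X(\varphi_t(z))|\qquad(t\ge0)
\end{equation}
for some $C'$. Since $X$ is Lipschitz, $z'$ is regular too.

The initial and terminal points of $J_n(t_n)$ tend to points $z_1,z_2$ with $\{z_1,z_2\}=\{z,z'\}$. Let its duration tend to $b\in(0,\infty]$.

Suppose $b=\infty$. Follow the orbit of $z_2$ for time $L$, jump to the point of $J_n(t_n)$ at time $L$ from its beginning, follow this arc to its end, and jump back to $z_2$. By \eqref{e:asym}, both jumps tend to zero as $n\to\infty$ and then $L\to\infty$. In the limit we obtain a chain transitive subset of $\Lambda$ that lies within $2r$ of $z_1$ and contains the regular point $z_2$. This contradicts Proposition \ref{p:small}.

Suppose $b<\infty$. Then $z_2=\varphi_b(z_1)$, a situation like that of \cite[Lemma 2.7]{WW}. By Lemma \ref{l:cone}(c) we have $b>b_0$, so the arc $J=\varphi_{[0,b]}(z_1)$ lies within $r_0/2$ of $S$. As long as the forward orbit of $z$ stays within $r_0$ of $S$, we have
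\[
d(\varphi_t(z_1),\varphi_{t+b}(z_1))=D(t)\le C\rho e^{-\lambda t}.
\]
Summing these bounds shows that the orbit stays within $(C_1+1)\rho<r_0/2$ of $J$. It therefore does so forever. Thus $\diam\omega(z)\le\rho_1$, and $\omega(z)$ is a singularity by Proposition \ref{p:small}. On the other hand, \eqref{e:asym} gives
\[
|X(\varphi_{t+b}(z))|\big/|X(\varphi_t(z))|=1+O(e^{-\lambda t}).
\]
So $|X(\varphi_{kb}(z))|$ has a positive limit as $k\to\infty$. This contradiction proves Theorem A.
\end{proof}

\section{The Proof of Theorem B}

Let $H$ be a set of regular orbits over which $\psi_t$ has a dominated splitting $\Delta^s\oplus\Delta^u$ of index $i$. Let $\tilde H$ be the closure, in the unit sphere bundle, of the directions of $X$ on $H$. The extended linear Poincar\'e flow of \cite{LGW} is induced by $\Phi_t$ on the quotients $TM/\R e$, for unit vectors $e$. The splitting extends to a continuous dominated splitting of this flow over $\tilde H$. Let $\hat E(e),\hat F(e)$ be the preimages in $TM$ of $\Delta^s(e),\Delta^u(e)$. Then
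\[
\dim\hat E(e)=i+1,\qquad\dim\hat F(e)=d-i,\qquad\hat E(e)\cap\hat F(e)=\R e.
\]
At a regular point $p$ we write $\hat E(p),\hat F(p)$.

Take a chart centered at a hyperbolic singularity $\sigma'$, and put $A=DX(0)$. Let $B$ be a small closed ball about $0$, so that half orbits contained in $B$ lie in the local invariant manifolds. Let $V_a$ be the sum of the real generalized eigenspaces of $A$ for eigenvalues with real part $a$. Define $V_{\le a}$, $V_{>a}$, and so on, in the same way. The vector $X(z(t))$ along an orbit arc in $B$, and the difference of two orbit arcs in $B$, solve linear equations $\dot u=A(t)u$, where $A(t)$ is close to $A$ when the arcs are close to $0$. We use two classical facts about such equations (see \cite[Chapter IV]{Co} and \cite[Chapter X]{Ha}), together with their time reversals.

\smallskip
\emph{Cones.} Suppose $V_a=0$. In a suitable norm, for each $\kappa>0$ the cone $|u_{<a}|\le\kappa|u_{>a}|$ is forward invariant once $\|A(t)-A\|$ is small enough. If $a=0$, its vectors grow exponentially.

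\emph{Perron's theorem.} Let $p\in W^s(\sigma')$, possibly $p=\sigma'$. For $0\ne u\in T_pM$, the limit $\chi^+(u)=\lim_{t\to+\infty}t^{-1}\log|\Phi_tu|$ exists, and the direction of $\Phi_tu$ approaches $V_{\chi^+(u)}$. The subspace $\{\chi^+\le a\}$ of $T_pM$ has dimension $\dim V_{\le a}$.

\smallskip
On $W^u(\sigma')$ we put $\chi^-(u)=\lim_{t\to-\infty}t^{-1}\log|\Phi_tu|$. The subspace $\{\chi^-\ge a\}$ has dimension $\dim V_{\ge a}$.

\begin{Lemma}\label{l:filt}
Let $e\in\tilde H$ be based in $W^s(\sigma')$. Then $\hat E(e)=\{\chi^+\le a\}+\R e$ for some $a$. Hence $\hat E(e)$ contains every space of this form of dimension at most $i+1$. The same holds on $W^u(\sigma')$ for $\hat F(e)$, the spaces $\{\chi^-\ge a\}+\R e$, and the dimension $d-i$.
\end{Lemma}

\begin{proof}
In a nonzero class of $TM/\R e$, choose a representative $u$ with least $\chi^+$. Then $e,u$ extend to a basis adapted to the filtration by $\chi^+$. The exponents of this basis add up to $\operatorname{tr}A$, which is the exponent of volume by Liouville's formula. By Hadamard's inequality, $|\Phi_te\wedge\Phi_tu|$ must have exponent $\chi^+(e)+\chi^+(u)$. So the class of $u$ has exponent $\chi^+(u)$ in the quotient. By domination, every class outside $\Delta^s(e)$ has a larger exponent than all classes in $\Delta^s(e)$. This gives the formula for $\hat E(e)$. The rest follows because the filtration is nested, and by reversing time.
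\end{proof}

For orbit arcs in $B$ defined on $[0,T_n]$ with $T_n\to\infty$, call $t_n$ \emph{middle times} if $t_n\to\infty$ and $T_n-t_n\to\infty$. The arcs tend to $0$ at middle times.

\begin{Lemma}\label{l:middle}
Let $z_n,z_n':[0,T_n]\to B$ be orbit arcs with $T_n\to\infty$. Let $u_n=z_n'-z_n$ or $u_n=X(z_n)$, and assume $u_n\neq0$. If $z_n(0),z_n'(0)$ have a common limit and the direction of $u_n(0)$ tends to $u$, then the limit directions of $u_n$ at middle times lie in $V_{\ge\chi^+(u)}$. Under the same assumptions at $T_n$ in place of $0$, they lie in $V_{\le\chi^-(u)}$.
\end{Lemma}

\begin{proof}
Fix a thin cone about $V_{\ge\chi^+(u)}$. For $L$ large and then $n$ large, $u_n(L)$ lies in this cone by Perron's theorem, and the cone is invariant during $[L,T_n-L]$. The second statement is symmetric.
\end{proof}

The next lemma is the main step. It shows that the splitting still controls the displacement between two orbits that spend very different times near the singularity. Statement $(*)$ in its proof is a variant of an argument of Li, Gan and Wen \cite{LGW}; see also \cite[Section 2]{CLYZ}.

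\begin{Lemma}\label{l:passage}
Let $x_n:[0,T_n]\to B$ and $y_n:[0,T_n']\to B$ be arcs of two distinct orbits in $H$, with $T_n,T_n'\to\infty$. Suppose both initial points tend to $p\ne0$ and both terminal points tend to $q\neq0$. Let the directions of $y_n(0)-x_n(0)$ and $y_n(T_n')-x_n(T_n)$ tend to $w$ and $v$. Then $w\in\hat E(p)$ or $v\in\hat F(q)$.
\end{Lemma}

\begin{proof}
Suppose neither holds. Put
\[
\mu=\chi^+(w),\quad\nu=\chi^-(v),\quad\alpha=\chi^+(X(p))<0,\quad\beta=\chi^-(X(q))>0.
\]
Since $v\notin\hat F(q)$, Lemma \ref{l:filt} gives $\hat F(q)\subset\{\chi^->\nu\}+\R X(q)$. Counting dimensions,
\begin{equation}\label{e:count}
\dim V_{\le\nu}+\mathbf 1_{\beta>\nu}\le i+1.
\end{equation}
By Lemma \ref{l:filt} again, $\{\chi^+\le\nu\}\subset\hat E(e)$ for every $e\in\tilde H$ over $W^s(\sigma')$ with $\chi^+(e)\le\beta$. Applied at $p$, this gives $\nu<\mu$. Symmetrically, $\{\chi^-\ge\mu\}\subset\hat F(e)$ for every $e\in\tilde H$ over $W^u(\sigma')$ with $\chi^-(e)\ge\alpha$. We deduce:
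\begin{itemize}
\item[$(*)$] If a limit direction $e$ of $X(x_n)$ or $X(y_n)$ at middle times lies in $V_{\le\nu}\oplus V_{\ge\mu}$, then it lies in $V_{\le\nu}$ or in $V_{\ge\mu}$.
\end{itemize}
Indeed, $e\in V_{\ge\alpha}\cap V_{\le\beta}$ by Lemma \ref{l:middle}, so $V_{\le\nu}\subset\hat E(e)$ and $V_{\ge\mu}\subset\hat F(e)$. Both components of $e$ then belong to $\hat E(e)\cap\hat F(e)=\R e$, so one of them is zero. Since $X(z)=Az+o(|z|)$, statement $(*)$ also holds for the limit directions of the points $x_n,y_n$ themselves.

Exchanging the arcs if necessary, assume $b_n=T_n'-T_n\ge0$ and $b_n\to b\in[0,\infty]$. For $t\in[0,T_n]$ define
\[
w_n(t)=y_n(t)-x_n(t),\qquad v_n(t)=y_n(t+b_n)-x_n(t).
\]
By Lemma \ref{l:middle}, their limit directions at middle times lie in $V_{\ge\mu}$ and $V_{\le\nu}$ respectively.

We claim that $|w_n(0)|/|v_n(0)|\to0$. If $b>0$, then $w_n(0)\to0$, while $v_n(0)$ tends to $\varphi_b(p)-p$, or to $-p$ when $b=\infty$. These limits are nonzero. If $b=0$, then $v_n(0)-w_n(0)$ is a short chord of $y_n$, asymptotically parallel to $X(p)$. By Lemma \ref{l:middle}, every limit direction of $v_n(0)$ has $\chi^+\le\nu$, so it lies in $\hat E(p)$. Thus the distance from $w_n(0)$ to $\hat E(p)$ is $o(|v_n(0)|+|w_n(0)|)$. As $w\notin\hat E(p)$, the claim follows.

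Symmetrically, $|w_n(T_n)|/|v_n(T_n)|\to\infty$. The logarithm of $|w_n|/|v_n|$ has bounded derivative, so there are middle times $t_n$ with $|w_n(t_n)|=|v_n(t_n)|$.

\emph{Case $b<\infty$.} Let the directions of $w_n(t_n),v_n(t_n)$ tend to unit vectors $\bar w\in V_{\ge\mu}$ and $\bar v\in V_{\le\nu}$. With $X_n=X(y_n(t_n))$ we have
\[
v_n(t_n)-w_n(t_n)=\int_0^{b_n}X(y_n(t_n+\tau))\,d\tau=b_n\big(GX_n+o(|X_n|)\big),\qquad G=\int_0^1e^{\tau bA}\,d\tau.
\]
The map $G$ preserves each $V_a$, and it is invertible because $A$ is hyperbolic. So the direction of $X_n$ tends to that of $G^{-1}\bar v-G^{-1}\bar w$. This contradicts $(*)$.

\emph{Case $b=\infty$.} Divide $x_n(t_n),w_n(t_n),v_n(t_n)$ by $R_n=\max\{|x_n(t_n)|,|w_n(t_n)|\}$, and let $\zeta,\bar w,\bar v$ be the limits. They are not all zero, $|\bar w|=|\bar v|$, and
\[
y_n(t_n)/R_n\to\zeta+\bar w,\qquad y_n(t_n+b_n)/R_n\to\zeta+\bar v.
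\]
Both $t_n$ and $t_n+b_n$ are middle times for $y_n$. If $\zeta+\bar w$ had a nonzero unstable component, the cone property would give $|y_n(t_n+b_n)|/R_n\to\infty$. Hence $\zeta+\bar w\in V_{<0}$, and likewise $\zeta+\bar v\in V_{>0}$. In particular $\bar w,\bar v\ne0$.

The component of $\zeta$ in $V_{>\nu}\cap V_{<\mu}$ is now both stable and unstable, so it vanishes. Write $\zeta=(\zeta',\zeta'')\in V_{\le\nu}\oplus V_{\ge\mu}$. By $(*)$, each of
\[
(\zeta',\zeta''),\qquad(\zeta',\zeta''+\bar w),\qquad(\zeta'+\bar v,\zeta'')
\]
has a zero coordinate. This forces $\zeta=0$. Then $\bar w\in V_{<0}$ and $\bar v\in V_{>0}$, so $\mu<0<\nu$. This contradicts $\nu<\mu$.
\end{proof}

\begin{Lemma}\label{l:start}
Let $\sigma'=\sigma$ and $i=s-1$. Let $x_n:(-\infty,T_n]\to B$ and $y_n:[0,T_n]\to B$ be arcs of two distinct orbits in $H$, with $T_n\to\infty$. Suppose $y_n(0)\to p\ne0$ and both terminal points tend to $q\ne0$. Then every limit direction $v$ of $y_n(T_n)-x_n(T_n)$ lies in $\hat F(q)$.
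\end{Lemma}

\begin{proof}
Otherwise \eqref{e:count} holds with $\nu=\chi^-(v)$ and $\beta=\chi^-(X(q))>0$. Since $i+1=s$, it gives $\nu<0$ and $\dim V_{\le\nu}\le s-1$.

The ratio $|x_n|/|y_n-x_n|$ tends to $0$ at time $0$ and to $\infty$ at time $T_n$. So it equals $1$ at some middle times. At these times, the direction of $x_n\subset W^u_{loc}(\sigma)$ approaches $V_{>0}$, and that of $y_n-x_n$ approaches $V_{\le\nu}$. Thus $X(y_n)$ has a limit direction $e=e'+e''$ with $0\ne e'\in V_{\le\nu}$ and $0\neq e''\in V_{>0}$. We have
\[
\dim(V_{\le\nu}+\R e)\le i+1,\qquad\dim(V_{>0}+\R e)\le d-i.
\]
Lemma \ref{l:filt} gives $e'\in\hat E(e)\cap\hat F(e)=\R e$, which is absurd.
\end{proof}

\begin{Proposition}\label{p:main}
Suppose all singularities in $\Lambda$ are hyperbolic, $H$ shadows $\Lambda$, and $H_0\subset H$ is a finite set of orbits. Then $\psi_t$ has no dominated splitting of index $s-1$ or $s$ over $H\setminus H_0$.
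\end{Proposition}

\begin{proof}
Reversing time exchanges the two cases, so suppose there is a dominated splitting $\Delta^s\oplus\Delta^u$ of index $s-1$. Take $x_n,y_n$ from Lemma \ref{l:pairs}. For large $n$ they are not in $H_0$. Choose $L$ so that the domination ratio is at most $1/2$ for times $t\ge L$. Take disjoint balls $B$ as above about the finitely many singularities of $\Lambda$. Choose $r>0$ so small that $\Lambda\not\subset B(\sigma,2r)$, and that an orbit passing within $r$ of one of these singularities at time $0$ stays in the inner half of its ball during $[-L,L]$.

Call a time $t$ \emph{good} if $x_n(t)$ is at distance at least $r$ from all these singularities. Let $t_0$ be the first good time, and let $t_{j+1}$ be the first good time not less than $t_j+L$. The process stops at some $t_m$. These times depend on $n$, and $t_0>g_n(a_n)$.

The points $x_n(t_j)$ are uniformly regular. So there are times $t_j'=g_n^{-1}(t_j)+o(1)$ such that $u_j=\exp_{x_n(t_j)}^{-1}y_n(t_j')$ is orthogonal to $X$. The vectors $u_j$ tend to zero uniformly in $j$, and they are nonzero because the two orbits are distinct. Call $u_j$ \emph{steep} if its $\Delta^u$-component is at least as long as its $\Delta^s$-component. We prove three incompatible statements for large $n$. In each case we may pass to a subsequence along which the statement fails and all points and directions converge.

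\emph{The vector $u_0$ is steep.} Up to time $t_0$, the orbit $x_n$ stays within $r$ of $\sigma$. Consider $y_n$ from the last time before $a_n$ at which it is at distance $r$ from $\sigma$, until $t_0'$. This arc stays within $r+o(1)$ of $\sigma$. Its duration tends to infinity because $y_n(a_n)\to\sigma$. By Lemma \ref{l:start}, the limit direction of $u_0$ lies in $\Delta^u$.

\emph{For all $j<m$, if $u_j$ is steep then so is $u_{j+1}$.} Suppose this fails for $j=j(n)$. Let $p,q$ be the limits of $x_n(t_j),x_n(t_{j+1})$, and let $w,v$ be the limit directions of $u_j,u_{j+1}$. Then $w\notin\hat E(p)$ and $v\notin\hat F(q)$. If $t_{j+1}-t_j\to\infty$, both arcs lie in one ball $B$ and come arbitrarily close to its center. So both durations tend to infinity, and Lemma \ref{l:passage} gives a contradiction.

Suppose instead that $t_{j+1}-t_j\to\tau<\infty$. On $[0,t_{j+1}-t_j]$, the continuous function $g_n^{-1}(t_j+t)-g_n^{-1}(t_j)-t$ vanishes at $0$ and tends uniformly to zero. Indeed, if it reached $\pm\eta$ for a fixed small $\eta>0$, we would get $\varphi_\eta(p)=p$ in the limit. Hence $t_{j+1}'-t_j'\to\tau$, and $v$ is the direction of $\psi_\tau w$. As $\tau\ge L$, the $\Delta^u$-component of $v$ is at least twice as long as its $\Delta^s$-component. This is again a contradiction.

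\emph{The vector $u_m$ is not steep.} The forward orbits of $x_n(t_m)$ and $y_n(t_m')$ stay in the ball about $\sigma$, so both points lie in $W^s_{loc}(\sigma)$. Let $p$ be their common limit. The limit direction of $u_m$ lies in $T_pW^s(\sigma)=\{\chi^+<0\}$. This space contains $X(p)$ and has dimension $s$, so it equals $\hat E(p)$ by Lemma \ref{l:filt}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Item (2) is immediate from Proposition \ref{p:main}. For (1), suppose that $\Lambda$ has the intrinsic shadowing property, or is a chain class with the shadowing property. The chain class of $\sigma$ contains all its homoclinic orbits. So in both cases the set $H$ of homoclinic orbits contained in $\Lambda$ shadows $\Lambda$. Let $\Gamma$ be the closure of one orbit in $H$. It is a nontrivial chain transitive set whose only singularity is $\sigma$, and $H$ shadows $\Gamma$. Proposition \ref{p:main}, applied to $\Gamma$, gives a contradiction.
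\end{proof}

\begin{proof}[Proof of Corollary \ref{c:multi}]
Let $i$ be the index of the multisingular hyperbolic splitting. All singularities of the set are hyperbolic by definition. By \cite[Lemmas 2.1, 4.2 and 4.3]{WW}, each of them either has index $i+1$ and an $i$-dimensional strong stable manifold that meets the set only at the singularity, or has index $i$ and a $(d-1-i)$-dimensional strong unstable manifold with the same property. Under these conditions, \cite[Theorem A]{CLYZ} says that $\psi_t$ has a dominated splitting of index $i$ over the regular points of the maximal invariant set of a neighborhood. If the set contained a singularity, Theorem B(2) would apply.
\end{proof}

\section{The Proof of Theorem C}

An \emph{$\eta$-chain} along a compact regular orbit arc $z(t)$ is a family of lines $\ell(t)\subset N_{z(t)}$, not necessarily continuous, with $\angle(\psi_\tau\ell(t),\ell(t+\tau))\le\eta$ for $0\le\tau\le1$. Prolonging an $\eta$-chain by $\psi_t$, or concatenating a bounded number of them, gives an $O(\eta)$-chain. Implied constants do not depend on $\eta$ or on the arcs. The next two lemmas are versions of well-known arguments of Ma\~n\'e \cite{Ma} and Franks \cite{Fr}.

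\begin{Lemma}\label{l:mane}
Consider a sequence of isomorphisms of Euclidean spaces, bounded together with their inverses by a fixed constant. For each small $\eta>0$ there are $m_0\in\mathbb N$ and $\kappa\in(0,1)$ with the following property. Let $u_k,v_k$ be the orbits of unit vectors $u_0,v_0$. If $m\ge m_0$ and $|v_m|\ge\kappa^m|u_m|$, then there are lines $\ell_0=\R u_0,\ell_1,\dots,\ell_m=\R v_m$, each making an angle $O(\eta)$ with the image of the preceding one.
\end{Lemma}

\begin{proof}
If $\angle(\R u_k,\R v_k)\le\eta$ for some $1\le k\le m$, switch from one orbit to the other at that time. Otherwise put $c_k=\eta^2(1+\eta^2)^k$ and $\ell_k=\R(u_k+c_kv_k)$ for $0<k<m$. Since $|u_k+c_kv_k|\ge c_k|v_k|\sin\eta$, the intermediate errors are $O(\eta)$. The first error is $O(\eta^2)$. With $\kappa=(1+\eta^2)^{-1/2}$ and $m_0$ large we have $c_{m-1}|v_m|\ge|u_m|/\eta$, so the last error is $O(\eta)$ too.
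\end{proof}

Along a homoclinic orbit, let $N^s,N^u\subset N$ be the images of $TW^s(\sigma),TW^u(\sigma)$. They have dimensions $s-1$ and $d-s-1$, where $s=\Ind(\sigma)$. The orbit is degenerate exactly when $N^s\cap N^u\ne0$.

\begin{Lemma}\label{l:franks}
If a homoclinic orbit carries an $\eta$-chain that starts in $N^u$ and ends in $N^s$, then a perturbation of $C^1$ size $O(\eta)$, supported away from $\sigma$, makes it degenerate.
\end{Lemma}

\begin{proof}
Prolong the chain to an interval with integer ends. Choose nonzero $u_k\in\ell(k)$ with $|\psi_{-1}u_{k+1}-u_k|=O(\eta)|u_k|$. Let $\gamma$ be a smooth function equal to $0$ near $0$ and to $1$ near $1$. For $0\le\tau\le1$ put
\[
u(k+\tau)=\psi_\tau\big(u_k+\gamma(\tau)(\psi_{-1}u_{k+1}-u_k)\big).
\]
Then $u$ solves the equation of $\psi_t$ with an additional term $P(t)u$, where $P(t)$ is an endomorphism of $N_{z(t)}$ of norm $O(\eta)$. Add to $X$ a vector field that vanishes on the arc, has normal derivative $P(t)$, and is cut off in a thin tube that misses $\sigma$ and the rest of the orbit. For a thin enough tube its $C^1$ norm is $O(\eta)$. The orbit is preserved, and $u$ becomes a true solution lying in both $N^u$ and $N^s$.
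\end{proof}

We also use the elementary \emph{push}. Fix a box around a compact embedded regular orbit arc. If two orbit arcs are close enough to the given one, then a $C^1$-small perturbation in the box makes the orbit that enters along the first leave along the second.

\begin{Proposition}\label{p:degenerate}
Suppose $\sigma$ lies in a nontrivial chain transitive set with the shadowing property and only hyperbolic singularities. Then arbitrarily small $C^1$ perturbations of $X$ give $\sigma$ a degenerate homoclinic orbit.
\end{Proposition}

\begin{proof}
Use the notation of Section 3 at $\sigma$. Let $\lambda^s<0<\lambda^u$ be the real parts of eigenvalues of $A$ closest to zero on each side. Along homoclinic orbits, let $N^{cs}$ and $N^{cu}$ be the images in $N$ of $\{\chi^+\le\lambda^u\}$ and $\{\chi^-\ge\lambda^s\}$. They are invariant, with $\dim N^{cs}\ge s$ and $\dim N^{cu}\ge d-s$. Fix a small $\eta>0$.

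Suppose a homoclinic orbit carries no $O(\eta)$-chain from $N^{cu}$ to $N^s$, with the constant coming from Lemma \ref{l:mane}. Then $N^s\cap N^{cu}=0$, so $N=N^s\oplus N^{cu}$ by dimension. Moreover $|\psi_{m_0}v|<\kappa^{m_0}|\psi_{m_0}u|$ for all unit $v\in N^s$ and $u\in N^{cu}$, at every point of the orbit. Hence the union of such orbits has a dominated splitting of index $s-1$. By Proposition \ref{p:main}, infinitely many homoclinic orbits must carry an $O(\eta)$-chain from $N^{cu}$ to $N^s$. In the same way, using the index $s$, infinitely many carry one from $N^u$ to $N^{cs}$.

Choose two \emph{distinct} homoclinic orbits: $x'$ with a chain from $N^u$ to $N^{cs}$, and $x$ with a chain from $N^{cu}$ to $N^s$. If the first chain ends in $N^s$ or the second starts in $N^u$, Lemma \ref{l:franks} applies at once. Otherwise, by Perron's theorem, we can prolong the first chain forward to a point $p\in W^s_{loc}(\sigma)$ where its line is represented by a unit vector $\eta$-close to some unit $w\in V_{\lambda^u}$. Likewise we prolong the second backward to a point $q\in W^u_{loc}(\sigma)$ where its line is represented by a unit vector $\eta$-close to some unit $v\in V_{\lambda^s}$. We take $p,q$ so close to $\sigma$ that $\|DX-A\|<\eta$ near their local half orbits.

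Take $\tilde p\in W^s_{loc}(\sigma)$ and $\tilde q\in W^u_{loc}(\sigma)$ arbitrarily close to $p$ and $q$, outside the strong stable and strong unstable manifolds. Then $\chi^+(X(\tilde p))=\lambda^s$ and $\chi^-(X(\tilde q))=\lambda^u$. By the Grobman--Hartman theorem there are orbit arcs $z_n$ on $[0,T_n]$, with $T_n\to\infty$, $z_n(0)\to\tilde p$ and $z_n(T_n)\to\tilde q$, along which $\|DX-A\|<\eta$.

Split $X(z_n)$ into its stable and unstable components, and let $t_n$ be the first time at which their norms are equal. By the cone property, these are middle times, and the unstable component is at least as long as the stable one afterwards. By Lemma \ref{l:middle}, the direction of $X(z_n(t_n))$ tends to $e^s+e^u$, with $0\ne e^s\in V_{\lambda^s}$ and $0\neq e^u\in V_{\lambda^u}$.

All vectors of $V_{\lambda^u}$ grow under $e^{tA}$ at the same rate, up to a polynomial factor. So for large $n$, Lemma \ref{l:mane} gives lines in $V_{\lambda^u}$ that lead from $\R w$ at time $0$ to $\R e^u$ at time $t_n$ and follow $e^{tA}$ with errors $O(\eta)$. On $[0,t_n]$, the angle between $X(z_n)$ and $V_{\lambda^u}$ is bounded below, and $\Phi_\tau=e^{\tau A}+O(\eta)$ for $0\le\tau\le1$. These lines therefore project to an $O(\eta)$-chain along $z_n$. In the same way, on $[t_n,T_n]$ we get a chain from the class of $e^s$ to the class of $v$. At time $t_n$, the angle between the lines given by $e^u$ and $e^s$ in $N$ tends to zero, because the flow direction tends to $e^s+e^u$. So the two chains join.

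Since $x\ne x'$, there are disjoint boxes around an arc of $x'$ just before $p$ and an arc of $x$ just after $q$ that miss $\sigma$ and the rest of $x\cup x'$. We fix them before choosing $\tilde p,\tilde q$ and $n$. Arbitrarily small pushes in these boxes then produce a homoclinic orbit that follows $x'$, then $z_n$, then $x$. The chains concatenate to an $O(\eta)$-chain along it from $N^u$ to $N^s$. Now apply Lemma \ref{l:franks}.
\end{proof}

For the converse we use the classical method of cutting and stacking.

\begin{Proposition}\label{p:construct}
Let $X$ be $C^\infty$ and linear in a chart at a hyperbolic singularity $\sigma$. Suppose $W^s(\sigma)$ and $W^u(\sigma)$ share a smooth curve transverse to $X$. Then an arbitrarily small $C^\infty$ perturbation, supported away from $\sigma$, creates a nontrivial chain transitive set that contains $\sigma$ and has the intrinsic shadowing property.
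\end{Proposition}

\begin{proof}
Choose adapted Euclidean norms and a box $Q=\{|\zeta^s|\le1,\ |\zeta^u|\le1\}\subset V_{<0}\times V_{>0}$ on which the flow is $e^{tA}$. Let $\Sigma^s=\{|\zeta^s|=1\}$ and $\Sigma^u=\{|\zeta^u|=1\}$ be its entrance and exit faces. After shrinking the box and the curve, we have smooth embedded curves $\omega(z),\theta(z)$, $z\in I=[0,1]$, such that the orbit leaving $Q$ at $(0,\omega(z))$ first returns to $Q$ at $(\theta(z),0)$.

Let $a:I\to V_{<0}$ and $b:I\to V_{>0}$ be $C^\infty$-small. Then a $C^\infty$-small perturbation outside $Q$ makes the orbit leaving at
\begin{equation}\label{e:return}
P(z)=(a(z),\omega(z))\quad\text{first return at}\quad(\theta(z),b(z))
\end{equation}
for all $z\in I$. Indeed, the unperturbed image of $P$ and the desired image are two embedded curves close to $(\theta,0)$. They differ by a diffeomorphism close to the identity, which can be realized in a flow box. It remains to choose $a$ and $b$.

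\smallskip
\emph{Step 1. A partial map of the interval.} A \emph{tower} is a finite sequence of disjoint closed intervals, its \emph{levels}, with an affine map $f$ from each level except the top onto the next. We construct finite sets $\mathcal A_m$ of disjoint towers. Let $\mathcal A_0$ consist of one tower with one level, in the interior of $I$.

Given $\mathcal A_m$, consider all words of length one or two in the alphabet $\mathcal A_m$. For each occurrence of a letter in these words choose a subtower of that letter, that is, a subinterval of its base together with its images. Choose all these subtowers disjoint, with levels shorter than $2^{-m-1}$. For each two-letter word, extend $f$ by mapping the top $J$ of the first subtower affinely onto the base of the second. Call $J$ a \emph{link} of stage $m+1$. We obtain one tower for each word, and these towers form $\mathcal A_{m+1}$.

Let $D$ be the compact set of points that lie in a level at every stage. The links are pairwise disjoint, so are their images, and $f(J\cap D)=f(J)\cap D$ for each link $J$. For every $m$, the maximal $f$-orbit of a point of $D$ runs through whole towers of $\mathcal A_m$, and so spells a word in $\mathcal A_m$.

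We claim that every nonempty word in $\mathcal A_m$, whether finite, one-sided or two-sided, is spelled in this way. Exhaust it by finite subwords $W_0\subset W_1\subset\cdots$, starting with one letter and adding at most one letter each time. Every letter of $\mathcal A_m$ survives as a tower at all later stages, through the one-letter words. So, by induction, $W_j$ is spelled by a tower of $\mathcal A_{m+j}$ that contains a subtower of the tower for $W_{j-1}$. The levels corresponding to the base of $W_0$ are nested and meet in a point of $D$. Its orbit follows all the $W_j$. If the word has a last letter, the corresponding iterate lies in a top level at all large stages. It then lies in no link, and the orbit ends there. A first letter is treated in the same way. This proves the claim.

\smallskip
\emph{Step 2. The invariant set.} Take $T_m$ increasing to infinity. For a link $J$ of stage $m$ and $z\in J\cap D$, we require
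\[
b(z)=e^{-T_mA}\omega(f(z)),\qquad a(f(z))=e^{T_mA}\theta(z).
\]
At all other points of $D$ we require $b$, respectively $a$, to vanish. To achieve this, multiply each formula by a bump function that equals $1$ on $J$, respectively $f(J)$, and whose support meets no other level of stage $m$. Then add over all links. If $T_m$ grows fast enough, the terms of stage $m$ are as small as we wish in the $C^m$ norm. So $a$ and $b$ are smooth and $C^\infty$-small, and we make the perturbation \eqref{e:return}.

If $z\in D$ lies in a link of stage $m$, the orbit of $P(z)$ returns to $Q$, crosses it in time $T_m$, and leaves at $P(f(z))$. If $z$ lies in no link, the orbit converges to $\sigma$. The analogous statements hold in the past. Let $\Lambda$ be the union of $\sigma$ and the orbits of $P(D)$.

Crossings of $Q$ whose durations tend to infinity accumulate only on $\sigma$ and on the local half orbits of points $(\theta(z),0)$ and $(0,\omega(z'))$, where $z,z'\in D$ and $b(z)=0$, $a(z')=0$. These half orbits lie in $\Lambda$, so $\Lambda$ is compact. Every level contains a point of $D$ with finite $f$-orbit. Hence homoclinic orbits are dense in $\Lambda$, and $\Lambda$ is chain transitive.

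\smallskip
\emph{Step 3. Shadowing.} Given $\eps>0$, take $m$ large and put $R=T_{m+1}/4$. Let $D_m$ be the part of $D$ in the bases of the towers of $\mathcal A_m$. For $z\in D_m$, let $l(z)$ be the time from $P(z)$ to the return to $Q$ that corresponds to the top of its tower. It is continuous on $D_m$. Call $\varphi_{[-R,\,l(z)+R]}(P(z))$ the \emph{block} of $z$.

Crossings between towers last at least $4R$. So for large $m$, the ends of the blocks and all points of $\Lambda$ outside the blocks are within $\eps$ of $\sigma$. A crossing of duration $T$ has the form $(e^{tA}\theta(z),e^{(t-T)A}\omega(f(z)))$, which is Lipschitz in $(z,f(z))$ uniformly in $T$. The levels are shorter than $2^{-m}$. So for large $m$, any two blocks of the same tower are $\eps$-close after reparametrization.

The set $\Omega=\varphi_{[-1,1]}(P(D_m))$ is a neighborhood of $P(D_m)$ in $\Lambda$, because $D_m$ is open and closed in $D$. By compactness, the orbit of $P(z)$, $z\in D_m$, keeps a definite distance from $\Omega$ during $[2,l(z)+3R]$.

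Let $\xi$ be a $\delta$-pseudo orbit in $\Lambda$, which we may assume bi-infinite. For small $\delta$, on every time interval of length $2\max l+8R$ it is as close as we wish to the true orbit of any of its points in that interval. Choose a maximal $3$-separated set of times $t_j$ with $\xi(t_j)\in\Omega$, listed in increasing order. Write $\xi(t_j)=\varphi_{\tau_j}(P(z_j))$ with $|\tau_j|\le1$ and $z_j\in D_m$. Then $\xi$ follows the block of $z_j$ on
\[
I_j=t_j-\tau_j+[-R,\,l(z_j)+R].
\]
By the preceding paragraph, $t_{j+1}>t_j-\tau_j+l(z_j)+3R$. So these intervals are disjoint.

If $\xi(t)$ lies in a block, then $\xi$ passes very close to the base point $P(z)$ of that block at the corresponding time. By maximality, this time is within $3$ of some $t_j$. It is therefore very close to $t_j-\tau_j$, and $z$ is very close to $z_j$. Thus $t$ lies in $I_j$ or very close to it. It follows that $\xi$ is within $2\eps$ of $\sigma$ outside the intervals $I_j$.

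The towers of the points $z_j$ form a word in $\mathcal A_m$. If it is empty, $\sigma$ shadows $\xi$. Otherwise Step 1 gives an orbit in $\Lambda$ that spells the same word. Match its blocks with the intervals $I_j$, and match the complementary time intervals affinely. This orbit $4\eps$-shadows $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem C]
A set as in (1) contains a homoclinic orbit of $\sigma_Y$ by Lemma \ref{l:pairs}. The closure of this orbit is a set as in (2). So (1) implies (2), and Proposition \ref{p:degenerate} shows that (2) implies (3).

For (3)$\Rightarrow$(1), we may assume that $X$ itself has a degenerate homoclinic orbit. Approximate $X$ by a $C^\infty$ vector field that is linear near $\sigma$. Compact parts of the invariant manifolds move little in the $C^1$ sense. So a small push restores a homoclinic orbit, along which $N^u$ and $N^s$ contain lines making a small angle. Lemma \ref{l:franks} makes it degenerate again. These perturbations can be taken smooth.

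In a cross section, $W^u(\sigma)$ and $W^s(\sigma)$ now contain two tangent curves. A diffeomorphism of the section, with tiny support and $C^1$-close to the identity, maps the germ of the first onto the germ of the second. Realize it in a flow box and apply Proposition \ref{p:construct}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
Take a linear saddle of index $2$ in $\R^4$. Modify it outside $Q$ so that a tube of orbits leads from a disc in $\Sigma^u$ to a disc in $\Sigma^s$, and carries an arc of the circle $W^u_{loc}\cap\Sigma^u$ onto an arc of the circle $W^s_{loc}\cap\Sigma^s$. Proposition \ref{p:construct} gives a smooth vector field $Y$, which we may take compactly supported, and a nontrivial chain transitive set $\Lambda\ni0$ with the intrinsic shadowing property.

Take the product of $Y$ with a diagonal linear field on $\R^{d-4}$ that has $s-2$ negative and $d-s-2$ positive eigenvalues, all distinct and of modulus greater than $\sup\|DY\|$. The set $\Lambda\times\{0\}$ keeps the intrinsic shadowing property, and its singularity has index $s$. The tangent bundle over it has a dominated splitting into $s-2$ lines, one four-dimensional bundle, and $d-s-2$ lines. The normal bundle splits in the same way, with a three-dimensional middle bundle. This gives all the stated indices. Finally, place a bounded neighborhood of the set in a chart of $M$ and extend the vector field.
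\end{proof}

\end{document}
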